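\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Conf}{\mathcal{C}}

\begin{document}

\title{Bounded acyclicity \\ is not a quasi-isometry invariant}
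\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit two finitely generated (and even torsion-free) groups with isomorphic Cayley graphs, one of which is boundedly acyclic, while the other has the bounded cohomology of $\PSL_2(\Z)$. The first comes from the group of automorphisms of the planar trivalent tree that reverse the cyclic order at only finitely many vertices, and the second from a lamplighter group over $\PSL_2(\Z)$.
\end{abstract}

\section{Introduction}

The \emph{bounded cohomology} $H^*_b(G)$ of a group $G$ is the cohomology of the complex of bounded $G$-invariant functions $G^{n+1} \to \R$, with the usual simplicial coboundary. It governs simplicial volume, quasimorphisms and actions on the circle \cite{gromov, frigerio}. The group $G$ is \emph{boundedly acyclic} if $H^n_b(G) = 0$ for every $n \geq 1$. Most of the known computations of bounded cohomology in all degrees rest on a supply of such groups; see for instance \cite{monod_nariman}. \\

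Amenable groups are boundedly acyclic. The first non-amenable examples were found by Matsumoto and Morita \cite{matsumoto_morita}. Finitely generated ones came much later \cite{fflm}, and by work of Monod \cite{lamplighters} they include Thompson's group $F$ and the wreath products $A \wr \Z$ with $A$ finitely generated. Amenability itself is characterized by the vanishing of bounded cohomology with all dual Banach coefficients \cite{johnson}. By F{\o}lner's criterion, this stronger form of vanishing can be read off a Cayley graph. For real coefficients the corresponding problem is the following.

\begin{question}
\label{q}
Is bounded acyclicity a quasi-isometry invariant of finitely generated groups?
\end{question}

The closest result is due to Burger and Monod \cite{burger_monod}. By comparing reducible and irreducible lattices in a product of trees, they showed that the vanishing of $H^2_b$ is not a quasi-isometry invariant. Monod extended the control on irreducible lattices to all degrees below twice the number of factors \cite{monod_products}, but for any one lattice this range is finite. Two other classical sources of unexpected quasi-isometries do not help. A central extension by $\Z$ with bounded Euler class is quasi-isometric to the trivial extension \cite{gersten}, but the two have the same bounded cohomology. Dyubina's quasi-isometric wreath products over $\Z$ \cite{dyubina} are all boundedly acyclic. \\

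To our knowledge, Question \ref{q} has remained open. We show that the answer is negative, even if quasi-isometry is replaced by isometry.

\begin{theorem}
\label{thm:main}
There are two finitely generated torsion-free groups with isomorphic Cayley graphs, such that the first is boundedly acyclic, and the bounded cohomology of the second is isomorphic to that of $\PSL_2(\Z)$. In particular, the latter is infinite-dimensional in degrees $2$ and $3$.
\end{theorem}

If torsion is allowed, the two groups are easy to describe. Draw the trivalent tree in the plane, so that the three edges at each vertex are cyclically ordered. The automorphisms preserving all of these cyclic orders form the group $\PSL_2(\Z)$. The first group consists of the automorphisms preserving all but finitely many of them. The second is the lamplighter group over $\PSL_2(\Z)$ with a lamp $\Z/2\Z$ at each vertex. In both groups one can switch the state of a single vertex. In the lamplighter group this does not move the tree, and bounded cohomology ignores it. In the first group it exchanges two branches, and this produces enough symmetry to kill every bounded class.

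The proof brings together two known ideas. The first group is one of the groups with almost prescribed local action studied by Le Boudec \cite{leboudec}, who also discovered that such groups share their geometry with wreath products \cite{leboudec_wreath}. The mechanism behind the vanishing is the reduction to aligned tuples, which Bucher and Monod introduced for locally compact groups acting on trees \cite{bucher_monod}. Our contribution is to apply this reduction to Le Boudec's discrete groups, which is possible because their vertex stabilizers are locally finite, and then to remove the torsion by passing to homology covers. We prove both ingredients in the form that we need. We do not settle Question \ref{q} for finitely presented groups.

\section{Preliminaries}

All groups are discrete and act on the left. Cayley graphs are taken with respect to finite generating sets, and are regarded as unlabelled simplicial graphs.

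\subsection{Bounded cohomology}

We use two standard results, for which we refer to \cite[Chapters 3 and 4]{frigerio}. The first goes back to Gromov \cite{gromov}.

\begin{theorem}
\label{thm:mapping}
A surjective homomorphism with amenable kernel induces an isomorphism in bounded cohomology in every degree. In particular, amenable groups are boundedly acyclic.
\end{theorem}

For a set $V$, let $\ell^\infty_{alt}(V^{n+1})$ be the space of bounded alternating functions $V^{n+1} \to \R$. These spaces form a complex under the simplicial coboundary $\delta$.

\begin{theorem}
\label{thm:resolution}
Let $G$ act on a non-empty set $V$ with amenable stabilizers. Then $H^*_b(G)$ is isomorphic to the cohomology of the complex $\ell^\infty_{alt}(V^{*+1})^G$ of $G$-invariant functions.
\end{theorem}

Recall also that restriction to a subgroup of finite index is injective in bounded cohomology, by the usual transfer argument. Hence a group with a boundedly acyclic subgroup of finite index is boundedly acyclic.

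\subsection{Cayley graphs}

Suppose that $G$ acts by automorphisms on a connected locally finite simplicial graph $X$, and that the action is simply transitive on vertices. Fix a vertex $x$. The elements $g$ such that $gx$ is adjacent to $x$ form a finite generating set of $G$, and the orbit map identifies the corresponding Cayley graph with $X$. The next lemma will allow us to dispose of torsion.

\begin{lemma}
\label{lem:torsionfree}
Let $G$ and $H$ be finitely generated groups with isomorphic Cayley graphs. Then there are finitely generated torsion-free groups $\widetilde{G}$ and $\widetilde{H}$ with isomorphic Cayley graphs, and surjections $\widetilde{G} \to G$ and $\widetilde{H} \to H$ with abelian kernels.
\end{lemma}

\begin{proof}
Let $Y$ be obtained from the common Cayley graph by replacing each edge with two directed edges pointing in opposite directions. The group $G$ preserves directions and acts simply transitively on vertices. So it acts freely on the topological graph $Y$, and $Y/G$ is a finite rose. Thus $G = \Phi/N$, where $\Phi = \pi_1(Y/G)$ is free of finite rank and $N = \pi_1(Y)$. Set $\widetilde{G} := \Phi/[N,N]$. This group surjects onto $G$ with abelian kernel.

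Let $\widetilde{Y}$ be the cover of $Y$ corresponding to $[N,N]$. Then $\widetilde{G}$ is the deck group of $\widetilde{Y} \to Y/G$, so it acts simply transitively on the vertices of $\widetilde{Y}$. The simplicial graph underlying $\widetilde{Y}$ is therefore a Cayley graph of $\widetilde{G}$. Since $\widetilde{Y}$ depends only on $Y$, this is also a Cayley graph of the group $\widetilde{H}$ constructed in the same way from $H$.

It is classical that $\Phi/[N,N]$ is torsion-free, and we recall the argument. Let $g \in \Phi$ have a positive power in $[N,N]$, and let $K := \langle g, N \rangle$. As $K/N$ is cyclic, we have $[N,N] \leq [K,K] \leq N$. Both $K$ and $N$ are free, so their abelianizations are torsion-free. For $K$ this gives $g \in [K,K] \leq N$, and for $N$ it then gives $g \in [N,N]$.
\end{proof}

\subsection{Groups acting on trees}

Let $T$ be a regular tree of finite valence at least $3$, with vertex set $V$. We fix a base vertex, and call a vertex \emph{even} or \emph{odd} according to its distance from the base vertex. An automorphism of $T$ either preserves the parity of every vertex, or changes the parity of every vertex. A finite subset of $V$ is \emph{aligned} if it is contained in a geodesic segment. Let $\Delta$ be the simplicial complex whose simplices are all non-empty finite subsets of $V$, and let $A \subset \Delta$ be the subcomplex of aligned subsets. For $M \subset V$, we write $\Delta(M)$ and $A(M)$ for the subcomplexes consisting of the simplices contained in $M$.

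Given a non-empty finite set $S \subset V$, let $\widehat{S}$ be the union of $S$ and the set of vertices that have valence at least $3$ in the subtree spanned by $S$. All leaves of this subtree belong to $S$, so $|\widehat{S}| \leq 2|S|$. The operation $S \mapsto \widehat{S}$ is idempotent, preserves inclusions, and commutes with $\Aut(T)$.

\begin{lemma}
\label{lem:contractible}
The complex $A(\widehat{S})$ is contractible.
\end{lemma}

\begin{proof}
We show by induction on $|M|$ that $A(M)$ is contractible whenever $M = \widehat{M}$. This is clear if $|M| = 1$. Otherwise, let $l \in M$ be a leaf of the subtree spanned by $M$, and set $M' := M \setminus \{l\}$; note that $M' = \widehat{M'}$. Walk along the subtree starting from $l$, and let $p$ be the first vertex of $M'$ that is reached. There is no branching before $p$, because all branch vertices lie in $M$. Hence every geodesic from $l$ to a vertex of $M'$ contains $p$.

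It follows that $R \cup \{p\}$ is aligned for every aligned set $R \subset M$ containing $l$. So the map that sends $l$ to $p$ and fixes $M'$ is a simplicial retraction $A(M) \to A(M')$ that is contiguous to the identity. Thus $A(M)$ is homotopy equivalent to $A(M')$, which is contractible by induction.
\end{proof}

The following is a version for discrete groups of the vanishing theorem of Bucher and Monod \cite{bucher_monod}. We follow their strategy. In place of an explicit projection onto aligned tuples we use acyclic carriers of bounded size; a related control on supports appears in \cite{flatmates}.

\begin{theorem}
\label{thm:tree}
Let $G$ act on $T$ by parity-preserving automorphisms. Suppose that:
\begin{enumerate}
    \item The stabilizer of every vertex is amenable;
    \item Whenever $x, y, x', y' \in V$ satisfy $d(x,y) = d(x',y')$, and $x, x'$ have the same parity, there is $g \in G$ with $gx = x'$ and $gy = y'$.
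\end{enumerate}
Then $G$ is boundedly acyclic.
\end{theorem}

\begin{proof}
We write $C_*$ for the augmented complex of real oriented simplicial chains. It carries an $\ell^1$-norm and a Euclidean norm, both taken with respect to the basis of simplices. Boundedness always refers to the $\ell^1$-norm. Thus $\ell^\infty_{alt}(V^{n+1})$ is the space of bounded functionals on $C_n(\Delta)$.

In a finite contractible complex, every cycle has a unique filling of least Euclidean norm, which we call its \emph{minimal filling}. It depends linearly on the cycle, and is natural with respect to simplicial isomorphisms. There are only finitely many isomorphism types of complexes with at most $m$ vertices. So there is a constant $K_m$ that bounds the $\ell^1$-operator norm of the minimal filling in all contractible complexes with at most $m$ vertices. \\

\textbf{Claim}: There are $\Aut(T)$-equivariant bounded linear maps $\pi_n : C_n(\Delta) \to C_n(A)$ and $h_n : C_n(\Delta) \to C_{n+1}(\Delta)$ such that
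$$\partial \pi = \pi \partial \qquad \text{and} \qquad \id - \pi = \partial h + h \partial.$$

\textbf{Proof of claim}: In degrees $-1$ and $0$ let $\pi = \id$ and $h = 0$. We proceed by induction, requiring in addition that $\pi \sigma$ and $h \sigma$ be supported on $\Delta(\widehat{S})$ whenever $\sigma$ is an oriented simplex with vertex set $S$.

Let $\sigma$ have dimension $n \geq 1$. As $S \mapsto \widehat{S}$ preserves inclusions, $\pi \partial \sigma$ is a cycle in $A(\widehat{S})$. By Lemma \ref{lem:contractible}, we may define $\pi \sigma$ to be its minimal filling in $A(\widehat{S})$. Next, the chain $z := \sigma - \pi \sigma - h \partial \sigma$ is supported on $\Delta(\widehat{S})$, and
$$\partial z = (\id - \pi - \partial h) \partial \sigma = h \partial \partial \sigma = 0.$$
We define $h \sigma$ to be the minimal filling of $z$ in the simplex $\Delta(\widehat{S})$. Both $\pi \sigma$ and $h \sigma$ change sign with the orientation of $\sigma$, so we obtain linear maps satisfying the required identities. They are equivariant by naturality. Finally, $|\widehat{S}| \leq 2n+2$, so
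$$\|\pi_n\| \leq K_{2n+2} (n+1) \|\pi_{n-1}\|, \qquad \|h_n\| \leq K_{2n+2} \big( 1 + \|\pi_n\| + (n+1)\|h_{n-1}\| \big).$$
This proves the claim. \\

Now let $n \geq 1$, and let $f \in \ell^\infty_{alt}(V^{n+1})^G$ be a cocycle. By the first hypothesis and Theorem \ref{thm:resolution}, it suffices to find a bounded $G$-invariant primitive of $f$. We first do this on $A$.

By a \emph{line} we mean an isometric embedding $\lambda : \Z \to V$ such that $\lambda(0)$ is even. Every aligned set lies on a line, and $G$ permutes the lines. By the second hypothesis, the restrictions of any two lines to a finite interval differ by an element of $G$. Therefore
$$\bar{f}(k_0, \ldots, k_n) := f(\lambda(k_0), \ldots, \lambda(k_n))$$
does not depend on $\lambda$, and defines a bounded alternating cocycle on $\Z$. Let $D$ be the infinite dihedral group of maps $k \mapsto \pm k + 2m$ with $m \in \Z$. Precomposing a line with an element of $D$ gives a line, so $\bar{f}$ is $D$-invariant. As $D$ is amenable, Theorems \ref{thm:mapping} and \ref{thm:resolution} give $\bar{u} \in \ell^\infty_{alt}(\Z^n)^D$ with $\delta \bar{u} = \bar{f}$. For every line $\lambda$, set
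$$u(\lambda(k_0), \ldots, \lambda(k_{n-1})) := \bar{u}(k_0, \ldots, k_{n-1}).$$
This is well-defined. Indeed, if $\lambda(k_i) = \lambda'(k_i')$ for all $i$, then $|k_i - k_j| = |k_i' - k_j'|$ and $k_i \equiv k_i' \pmod 2$ for all $i, j$, so some element of $D$ sends each $k_i$ to $k_i'$. Thus $u$ is a bounded $G$-invariant functional on $C_{n-1}(A)$, and $u \circ \partial = f$ on $C_n(A)$.

Using the claim and the equality $f \circ \partial = 0$, we conclude that
$$f = f \circ \pi + f \circ h \circ \partial = u \circ \partial \circ \pi + f \circ h \circ \partial = \delta(u \circ \pi + f \circ h).$$
The cochain $u \circ \pi + f \circ h$ is bounded and $G$-invariant, as required.
\end{proof}

\section{Groups with almost prescribed local action}

Let $T$ be the regular tree of valence $d \geq 3$, and let $\Omega := \{1, \ldots, d\}$. We write $E$ for the set of oriented edges of $T$, $\bar{e}$ for the reverse of $e \in E$, and $E(v)$ for the set of oriented edges with origin $v$. Fix a colouring of the unoriented edges by $\Omega$ in which every colour appears exactly once at each vertex. It determines bijections $c_v : \Omega \to E(v)$. The \emph{local permutation} of $g \in \Aut(T)$ at $v \in V$ is
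$$\sigma(g,v) := c_{gv}^{-1} \circ g \circ c_v \in \Sym(\Omega).$$
Local permutations satisfy the identity
\begin{equation}
\label{eq:cocycle}
\sigma(gh, v) = \sigma(g, hv) \sigma(h, v).
\end{equation}
Throughout this section we fix groups $P \leq Q \leq \Sym(\Omega)$ such that $P$ is simply transitive on $\Omega$ and $Q$ is $2$-transitive on $\Omega$.

\begin{definition}[\cite{burger_mozes, leboudec}]
Let $G = G(P,Q)$ be the group of those $g \in \Aut(T)$ such that:
\begin{enumerate}
    \item $\sigma(g,v) \in Q$ for all $v \in V$;
    \item $\sigma(g,v) \in P$ for all but finitely many $v \in V$.
\end{enumerate}
Let $U \leq G$ be the subgroup of elements all of whose local permutations lie in $P$, and let $G^+ \leq G$ be the subgroup of parity-preserving elements.
\end{definition}

\begin{example}
\label{ex:planar}
Take $d = 3$, $P = \Alt(3)$ and $Q = \Sym(3)$. The colouring defines a cyclic order on each $E(v)$, and $\sigma(g,v) \in P$ precisely when $g$ preserves the cyclic order at $v$. So $G$ is the group described in the introduction.
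\end{example}

We first study the action of $G$ on $T$ and deduce bounded acyclicity. Then we compare $G$ with a lamplighter group.

\subsection{Dynamical properties}

A \emph{configuration} is a map $s : V \to Q/P$ such that $s(v) = P$ for all but finitely many $v$. Let $\Conf$ be the set of configurations, and let $s_0 \in \Conf$ be the constant one. By \eqref{eq:cocycle}, the formula
$$(g \cdot s)(gv) := \sigma(g,v) s(v)$$
defines an action of $G$ on $\Conf$. The stabilizer of $s_0$ is $U$.

\begin{lemma}
\label{lem:simplytransitive}
The diagonal action of $G$ on $\Conf \times E$ is simply transitive.
\end{lemma}

\begin{proof}
Given $(s,e), (s',e') \in \Conf \times E$, we must show that exactly one $g \in G$ satisfies $ge = e'$ and
\begin{equation}
\label{eq:local}
\sigma(g,v) s(v) = s'(gv) \quad \text{for all } v \in V.
\end{equation}
For $a, b \in Q$, the elements of $Q$ that send the coset $aP$ to $bP$ form the set $bPa^{-1}$. Since $P$ is simply transitive, for all $i, j \in \Omega$ exactly one element of this set sends $i$ to $j$. Consequently, once the image of one edge of $E(v)$ is prescribed, there is exactly one way to define $g$ on $E(v)$ so that $\sigma(g,v)$ lies in $Q$ and satisfies \eqref{eq:local}.

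Apply this at the origin of $e$, and continue outwards. At each new vertex, the image of exactly one edge has already been prescribed, namely the edge pointing back. We obtain a unique map $g : T \to T$. It is locally bijective, hence an automorphism. For all but finitely many $v$ we have $s(v) = P = s'(gv)$, and then \eqref{eq:local} gives $\sigma(g,v) \in P$. So $g \in G$.
\end{proof}

\begin{corollary}
\label{cor:U}
The group $U$ acts simply transitively on $E$, and is isomorphic to $P * \Z/2\Z$.
\end{corollary}

\begin{proof}
The first statement holds because $U$ is the stabilizer of $s_0$. It implies that $g \mapsto \sigma(g,v)$ is an isomorphism from the stabilizer of $v$ in $U$ onto $P$, and that the stabilizer of an unoriented edge has order $2$. Moreover, $U$ acts simply transitively on the edges of the barycentric subdivision of $T$. The second statement now follows from Bass--Serre theory \cite{serre}.
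\end{proof}

The next two lemmas verify the hypotheses of Theorem \ref{thm:tree}.

\begin{lemma}
\label{lem:locallyfinite}
The stabilizer in $G$ of every vertex is locally finite, and in particular amenable.
\end{lemma}

\begin{proof}
Fix $v \in V$ and $e \in E(v)$, and let $B_r$ be the ball of radius $r$ around $v$. Let $L_r$ be the set of $g \in G$ that fix $v$ and satisfy $\sigma(g,w) \in P$ for all $w \notin B_r$. Such elements preserve $B_r$, so $L_r$ is a subgroup by \eqref{eq:cocycle}. The stabilizer of $v$ is the increasing union of these subgroups.

If $g \in L_r$, then $ge \in E(v)$, and $g \cdot s_0$ agrees with $s_0$ outside $B_r$. So the $L_r$-orbit of $(s_0, e)$ is finite, and $L_r$ is finite by Lemma \ref{lem:simplytransitive}.
\end{proof}

\begin{lemma}
\label{lem:geodesics}
For every $k \geq 0$, the group $G$ acts transitively on the geodesic paths $(x_0, \ldots, x_k)$ in $T$.
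\end{lemma}

\begin{proof}
It suffices to treat $k \geq 1$. Let $(x_0, \ldots, x_k)$ and $(y_0, \ldots, y_k)$ be geodesic paths. Since $Q$ is $2$-transitive, for $0 < i < k$ there is $q_i \in Q$ such that $c_{y_i} \circ q_i \circ c_{x_i}^{-1}$ sends $(x_i, x_{i-1})$ to $(y_i, y_{i-1})$ and $(x_i, x_{i+1})$ to $(y_i, y_{i+1})$. Let $s$ be the configuration with $s(y_i) = q_i P$ for $0 < i < k$, and with value $P$ elsewhere. By Lemma \ref{lem:simplytransitive}, there is $g \in G$ with $g \cdot s_0 = s$, $gx_0 = y_0$ and $gx_1 = y_1$.

Suppose that $gx_{i-1} = y_{i-1}$ and $gx_i = y_i$ for some $0 < i < k$. The equality $g \cdot s_0 = s$ gives $q_i^{-1} \sigma(g,x_i) \in P$. This permutation fixes the colour of the edge $(x_i, x_{i-1})$, and $P$ acts freely, so $\sigma(g,x_i) = q_i$. Hence $gx_{i+1} = y_{i+1}$, and the lemma follows by induction.
\end{proof}

\begin{proposition}
\label{prop:acyclic}
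The groups $G^+$ and $G$ are boundedly acyclic.
\end{proposition}

\begin{proof}
An element of $G$ that sends some vertex to a vertex of the same parity belongs to $G^+$. So Lemmas \ref{lem:locallyfinite} and \ref{lem:geodesics} show that $G^+$ satisfies the hypotheses of Theorem \ref{thm:tree}. Since $G^+$ has index $2$ in $G$, the group $G$ is boundedly acyclic as well.
\end{proof}

\subsection{The lamplighter group}

The construction in this subsection is essentially that of Le Boudec \cite{leboudec_wreath}. Let $X$ be the simplicial graph with vertex set $\Conf \times E$, in which $(s,e)$ is adjacent to:
\begin{enumerate}
    \item $(s, \bar{e})$;
    \item $(s, e')$, for every $e' \neq e$ with the same origin as $e$;
    \item $(s', e)$, for every $s'$ that differs from $s$ exactly at the origin of $e$.
\end{enumerate}
This graph is locally finite. It is also connected: the first two kinds of edges allow one to move $e$ anywhere in the tree, and two configurations differ at only finitely many vertices.

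Let $n := [Q : P]$, and choose a bijection $Q/P \to \Z/n\Z$ that sends $P$ to $0$. This identifies $\Conf$ with the abelian group $\bigoplus_V \Z/n\Z$. The group $\Aut(T)$ acts on this abelian group by permuting the coordinates: $(g_* s)(gv) := s(v)$. Note that, unlike the action of the previous subsection, this one does not involve the local permutations. We define
$$H := \Conf \rtimes U = \Big( \bigoplus_V \Z/n\Z \Big) \rtimes U$$
with respect to this second action.

\begin{proposition}
\label{prop:cayley}
The groups $G$ and $H$ are finitely generated, and $X$ is a Cayley graph of both.
\end{proposition}

\begin{proof}
If $s$ and $s'$ differ exactly at $v$, and $g \in G$, then $g \cdot s$ and $g \cdot s'$ differ exactly at $gv$. So $G$ acts on $X$ by graph automorphisms. The action is simply transitive on vertices by Lemma \ref{lem:simplytransitive}.

For the same reason, the formula
\begin{equation}
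\label{eq:lamplighter}
(t,g) \cdot (s,e) := (t + g_* s, \, ge)
\end{equation}
defines an action of $\Conf \rtimes \Aut(T)$ on $X$ by graph automorphisms. Given vertices $(s,e)$ and $(s',e')$, Corollary \ref{cor:U} provides a unique $g \in U$ with $ge = e'$, and there is then a unique $t \in \Conf$ with $t + g_* s = s'$. So $H$ also acts simply transitively on vertices.
\end{proof}

We now have everything that is needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $P$ and $Q$ as in Example \ref{ex:planar}. The groups $G$ and $H$ have isomorphic Cayley graphs by Proposition \ref{prop:cayley}. Let $\widetilde{G}$ and $\widetilde{H}$ be the finitely generated torsion-free groups given by Lemma \ref{lem:torsionfree}, which again have isomorphic Cayley graphs.

The surjections $\widetilde{G} \to G$, $\widetilde{H} \to H$ and $H \to U$ all have abelian kernels. By Theorem \ref{thm:mapping} and Proposition \ref{prop:acyclic}, for all $k \geq 1$ we have
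$$H^k_b(\widetilde{G}) \cong H^k_b(G) = 0, \qquad H^k_b(\widetilde{H}) \cong H^k_b(H) \cong H^k_b(U).$$
By Corollary \ref{cor:U}, $U \cong \Z/3\Z * \Z/2\Z \cong \PSL_2(\Z)$. This is a non-elementary hyperbolic group, so its bounded cohomology is infinite-dimensional in degree $2$ \cite{epstein_fujiwara} and in degree $3$ \cite{fps}.
\end{proof}

\begin{remark}
Two groups with a common Cayley graph are cocompact lattices in the automorphism group of that graph. Hence bounded acyclicity is not shared by the cocompact lattices of a given locally compact group, and in particular it is not an invariant of measure equivalence.
\end{remark}

\section{Further examples}

Other choices of $P$ and $Q$ give examples with additional properties. Le Boudec proved that if $Q$ is generated by the commutator subgroups of its point stabilizers, then $G^+$ is simple \cite{leboudec}. This applies when $d = 5$, $P$ is generated by a $5$-cycle, and $Q = \Alt(5)$. By Propositions \ref{prop:acyclic} and \ref{prop:cayley}, we obtain a finitely generated simple boundedly acyclic group that is quasi-isometric to a group with infinite-dimensional $H^2_b$ and $H^3_b$.

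One can also vary the bounded cohomology that appears on the other side.

\begin{proposition}
Let $T_1, \ldots, T_m$ be regular trees of finite valences $d_i \geq 3$, and let $\Lambda$ be a cocompact lattice in $\Aut(T_1) \times \cdots \times \Aut(T_m)$. Then there is a finitely generated group whose bounded cohomology is isomorphic to that of $\Lambda$, and which is quasi-isometric to a finitely generated boundedly acyclic group.
\end{proposition}

\begin{proof}
For each $i$, let $P_i$ be generated by a $d_i$-cycle and let $Q_i := \Sym(d_i)$. Let $G_i$, $\Conf_i$ and $X_i$ be the corresponding group, set of configurations and graph. The Cartesian product $X_1 \times \cdots \times X_m$ is a Cayley graph of $G_1 \times \cdots \times G_m$. This group is boundedly acyclic by Proposition \ref{prop:acyclic}, since bounded acyclicity is preserved by extensions \cite{moraschini_raptis}.

The group $(\Conf_1 \times \cdots \times \Conf_m) \rtimes \Lambda$ acts on the same graph, by formula \eqref{eq:lamplighter} in each coordinate. It has finitely many orbits of vertices and finite vertex stabilizers, because the same holds for the action of $\Lambda$ on $m$-tuples consisting of one oriented edge from each tree. So it is finitely generated and quasi-isometric to $G_1 \times \cdots \times G_m$. It has the bounded cohomology of $\Lambda$ by Theorem \ref{thm:mapping}.
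\end{proof}

For instance, $\Lambda$ can be any finite direct product of non-abelian free groups of finite rank. \\

The group $H$ is not finitely presented, because $U$ has infinitely many orbits on $V \times V$ \cite{cornulier}. Finite presentability is a quasi-isometry invariant, so $G$ is not finitely presented either. Our construction thus leaves the following case of Question \ref{q} unanswered.

\begin{question}
Is bounded acyclicity a quasi-isometry invariant of finitely presented groups?
\end{question}

\end{document}
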